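\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Random arrangements in high dimension]{Random hypersurface arrangements in high dimension: the square-root law and the threshold for contractible cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the expected total Betti number of the complement of $s\ge2$ Kostlan hypersurfaces of degree $d\geq 2$ in $\RP^n$, for all $n$, $s$ and $d$, up to a factor polynomial in $n$ and $s$. When $s/n$ tends to a limit at least $2$, we find the exponential rate of the individual Betti numbers. Basu, Lerario and Natarajan conjectured, for fixed $n$, that a random cell is on average homologically a point. We show that in high dimension this property has a sharp threshold at
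$s_*=\sqrt{\tfrac{d-1}{2d}}\;n^{3/2}/\sqrt{\log n}$.
Above $s_*$ almost all cells are contractible, and their expected number is asymptotic to $\binom sn d^{n/2}\exp\left(-\tfrac{(d-1)n^3}{2ds^2}\right)$. Below $s_*$ the higher Betti numbers are no longer negligible.
\end{abstract}

\maketitle

\section{Introduction}

The complement of finitely many real algebraic hypersurfaces falls into connected pieces, which we call cells. Counting the cells and bounding their topology is a classical problem of real algebraic and discrete geometry. For $s\ge n$ hypersurfaces of degree $d$ in dimension $n$, the number of cells and the sum of their Betti numbers are at most $(Csd/n)^n$ \cite{Warren,BPR}.

The average case is usually studied for \emph{Kostlan polynomials}: centered Gaussian forms of degree $d$ on $\R^{n+1}$ with covariance $\E P(x)P(y)=\langle x,y\rangle^d$. A system of $n$ of them has $d^{n/2}$ real solutions on average, the square root of the B\'ezout number \cite{SS}. Gayet and Welschinger \cite{GWup,GWlow} showed that the expected Betti numbers of one hypersurface also have order $d^{n/2}$ as $d\to\infty$. Basu, Lerario and Natarajan \cite{BLN} turned to arrangements. For fixed $n$ they found the leading term
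\[
V=\binom sn d^{n/2}
\]
of the expected number of cells, and conjectured that a random cell is on average homologically a point.

These results on Betti numbers keep the dimension fixed. The explicit lower constants in \cite{GWlow}, for instance, are doubly exponentially small in $n$. For hyperplanes, by contrast, the formula of Schl\"afli and Cover \cite{Cover} covers every $n$ and $s$, and it is most useful when $n$ is large. For nonlinear equations in high dimension, one knows the expected Euler characteristic \cite{Bu}, concentration of the number of solutions \cite{Subag}, and the topology of intersections of a few quadrics \cite{LL}. The topology of solution sets of large random systems has also been explored in physics by non-rigorous methods \cite{KD1,KD2}.

In this paper all three parameters may grow. In \S\ref{sub:general} we state a square-root law that is uniform in $n$, $s$ and $d$. In \S\ref{sub:cell} we locate the threshold at which the conjecture of \cite{BLN} stops being true. The methods are outlined in \S\ref{sub:method}.

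\subsection{Random arrangements in every dimension}\label{sub:general}
Let $P_1,\dots,P_s$ be independent Kostlan polynomials of degree $d\ge2$, with zero sets $\Gamma_j\subset\RP^n$, and put
\[
M=\RP^n\setminus(\Gamma_1\cup\dots\cup\Gamma_s).
\]
We write $b_k$ for Betti numbers with $\mathbb Z/2$ coefficients, $b_+=\sum_{k\ge1}b_k$ and $b=b_0+b_+$. The letters $c,C$ denote positive absolute constants. For $0\le m\le n$ let
\[
\beta_m=\binom{s}{n-m}\sqrt{\binom nm(d-1)^md^{\,n-m}} .
\]

\begin{theorem}[$n$, $s$, $d$ arbitrary]\label{thm:total}
For all $n\ge1$, $s\ge2$ and $d\ge2$,
\[
(ns)^{-C}\sum_{m=0}^n\beta_m\;\le\;\E\, b(M)\;\le\;(ns)^{C}\sum_{m=0}^n\beta_m .
\]
\end{theorem}

\begin{remark}
The first factor of $\beta_m$ counts the $m$-dimensional intersections of the hypersurfaces. Up to a factor $n$, the quantity under the root is the number of complex critical points of a generic linear function on the affine part of such an intersection. Note that $\beta_0=V$.
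\end{remark}

\begin{theorem}[$d$ fixed, $s/n\to\alpha$]\label{thm:rate}
Let $n\to\infty$ with $s\ge2n$, $s/n\to\alpha<\infty$ and $k/n\to x$. Put $\mathsf h(t)=-t\log t-(1-t)\log(1-t)$. If $0\le x<1/2$, then
\[
\frac1n\log\E\, b_k(M)\longrightarrow \alpha\,\mathsf h\Big(\frac{1-2x}{\alpha}\Big)+\frac12\mathsf h(2x)+x\log(d-1)+\Big(\frac12-x\Big)\log d .
\]
If $x>1/2$, the limit is $-\infty$.
\end{theorem}

\begin{remark}
This function of $x$ has infinite slope at $0$. So the expected total Betti number is exponentially larger than the expected number of cells.
\end{remark}

\subsection{The topology of a random cell}\label{sub:cell}
The conjecture of \cite{BLN} says that $\E b_+(M)=o(\E b_0(M))$. Set
\[
\gamma=\frac{d-1}d,\qquad \lambda^2=\frac{\gamma n^3}{s^2},\qquad s_*=\sqrt{\frac{\gamma n^3}{2\log n}} ,
\]
so that $s=s_*$ means $\lambda^2=2\log n$. In the next two theorems $d\ge2$ may depend on $n$ in any way.

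\begin{theorem}[$n\to\infty$]\label{thm:threshold}
Fix $\eps>0$.
\begin{enumerate}[(a)]
\item If $s\ge(1+\eps)s_*$, then
\[
\E\, b_0(M)\sim Ve^{-\lambda^2/2}.
\]
Moreover $\E b_+(M)$ and the expected number of non-contractible cells are both $o(\E b_0(M))$.
\item If $2n\le s\le(1-\eps)s_*$, then $\E b_+(M)\ge(1-o(1))\E b_0(M)$. If also $s\le(2^{-1/2}-\eps)s_*$, then $\E b_+(M)/\E b_0(M)\to\infty$.
\end{enumerate}
\end{theorem}

The location of the threshold comes from the following estimate.

\begin{theorem}[$n\to\infty$, critical range]\label{thm:window}
If $n^{3/2}/\log n\le s\le n^{3/2}\log n$ and $n$ is large, then
\[
(\log n)^{-C}\le\frac{\E\, b_+(M)}{n^{-2}\,Ve^{\lambda^2/2}}\le(\log n)^{C}.
\]
\end{theorem}

\begin{remark}
The formula $\E b_0(M)\sim V$ of \cite{BLN} thus persists when $s\gg n^{3/2}$. It is already false at $s\asymp n^{3/2}$, although almost all cells are still contractible there. We have not determined whether the ratio in Theorem~\ref{thm:threshold}(b) tends to infinity for $s$ between $2^{-1/2}s_*$ and $s_*$.
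\end{remark}

\subsection{A random Morse function}\label{sub:method}
We replace the spectral sequence of \cite{BLN} by Morse theory for the \emph{margin} $\min_j|P_j|$. Morse theory for such functions is developed in \cite{APS,GR} and is used in random topology in \cite{BA}. Local maxima of the margin correspond to the jammed states of \cite{FP} and the inscribed spheres of \cite{KD2}. In \S\ref{sec:morse} we count critical points by the Kac--Rice formula and obtain upper bounds.

The main work is to decide how much of this count is homology. In \S\ref{sec:lower} we find explicit cycles and dual cocycles near critical points whose value is just below zero. Like the barrier method of \cite{NS,GWlow}, the construction is local, but its cost is only polynomial in $n$. In the critical range it produces a fraction $n^{-2+o(1)}$ of the count. In \S\ref{sec:smooth} we show that this fraction is correct, by deforming the margin into a smooth function that has almost no saddles.

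\section{A Random Morse Function}\label{sec:morse}

\subsection{Critical points of the margin}
Let $Y$ be the quotient of $S^n\times\{\pm1\}^s$ by $(x,\varsigma)\sim(-x,(-1)^d\varsigma)$, and put $f_j[x,\varsigma]=\varsigma_jP_j(x)$. Then $Y$ is a $2^s$-sheeted cover of $\RP^n$, and we identify $M$ with $X_0$, where
\[
X_a=\{\textstyle\min_jf_j>a\}\subset Y .
\]
We give $S^n$ radius $\sqrt d$. Thus $\vol Y=2^{s-1}d^{n/2}\omega_n$, where $\omega_n$ is the volume of the unit $n$-sphere. In the chart obtained by normalizing $x+\xi/\sqrt d$, with $\xi\in x^\perp=\R^n$, we have
\begin{equation}\label{eq:taylor}
f_j(\xi)=(1+|\xi|^2/d)^{-d/2}\sum_{i=0}^dT_{j,i}(\xi).
\end{equation}
The $T_{j,i}$ are independent Gaussian forms with covariance $\binom did^{-i}\langle\xi,\xi'\rangle^i$. So $f_j(x)$ and $\nabla f_j(x)$ are standard Gaussian, and $\Hess f_j(x)=\sqrt\gamma\,G-f_j(x)I$ with $G$ an independent GOE matrix. Our GOE matrices have variance $1$ off the diagonal and $2$ on it. Throughout, $r=n-m$.

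\begin{definition}
A \emph{critical point of dimension $m$} consists of $x\in Y$, a level $\kappa$, a set $K\subset[s]$ with $|K|=r+1$, and weights $p_j>0$ ($j\in K$) of sum $1$, such that
\[
f_j(x)=\kappa\ \ (j\in K),\qquad f_j(x)>\kappa\ \ (j\notin K),\qquad \sum_{j\in K}p_j\nabla f_j(x)=0 .
\]
Let $J$ be the matrix with rows $\nabla f_j(x)$, $j\in K$, viewed as a map $\R^n\to p^\perp$. Put
\[
T=\ker J,\qquad Q=\sum_{j\in K}p_j\Hess f_j(x),\qquad\sigma=\sqrt\gamma\,|p| .
\]
The \emph{index} is $\ind(-Q|_T)$, where $\ind$ counts negative eigenvalues.
\end{definition}

The $1$-jets of the $f_j$ at a point are nondegenerate. By Sard's theorem, almost surely $\dim T=m$ and all critical points are nondegenerate. Then $M$ has the homotopy type of a CW complex with one $k$-cell for each critical point of index $k$ with $\kappa>0$ \cite{APS,GR}.

Let $e(X)$ be $b_+(X)$ plus the number of non-contractible components of $X$. For a CW complex, $e$ is at most twice the number of cells of positive dimension.

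\subsection{Random matrices}
Let $G_m$ be the $m\times m$ GOE matrix. Put
\[
D_k(A)=|\det A|\,1\{\ind A=k\},\qquad \mu_{m,k}=\E D_k(G_m),\qquad \nu_m=\|\det G_m\|_{L^2}.
\]
We use four known facts.
\begin{enumerate}[(R1)]
\item $|\det G_m|$ has the law of $\zeta_m\chi_3^2\chi_5^2\cdots\chi^2_{2\lceil m/2\rceil-1}$, with independent chi variables \cite{BL}. Here $\zeta_m=\sqrt2\chi_1$ for odd $m$, and $\zeta_m=\chi_1(\chi_1^2+2\chi_m^2)^{1/2}$ for even $m$. Hence
\[
\nu_m\le(m+2)^C\sqrt{m!},\qquad \E|\det G_m|^{-1/2}\le(m+2)^C(m!)^{-1/4}.
\]
\item $\PP(|\ind G_m-m/2|>\eps m)\le C_\eps e^{-c_\eps m^2}$ for each $\eps>0$ \cite{BG}.
\item $\PP(\|G_m^{-1}\|>t)\le C\sqrt m/t$ \cite{APSSS}, and $\PP(\|G_m\|>3\sqrt m+t)\le2e^{-t^2/4}$.
\item $\int_\R e^{-t^2/4}\,\E|\det(G_m+tI)|\,dt\le C(m+1)\sqrt{m!}$. Indeed, as in \cite{Fy}, the integral is the ratio of the normalizing constants of the eigenvalue densities of $G_{m+1}$ and $G_m$. By Mehta's integral this is a constant times $2^{m/2}\Gamma(\frac{m+3}2)$.
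\end{enumerate}

\begin{lemma}\label{lem:det}
For $t\ge0$ we have $\E D_k(G_m+tI)\le\sum_{l}\binom mlt^l\mu_{m-l,k}$.
\end{lemma}
\begin{proof}
Let $A'$ be obtained from a symmetric matrix $A$ by deleting the first row and column. Suppose $A'$ is invertible, and let $z$ be its Schur complement in $A$. Then $A+te_1e_1^\top$ has determinant $(z+t)\det A'$ and index $\ind A'+1\{z+t<0\}$. Considering the cases $z>0$, $-t\le z\le0$ and $z<-t$ gives
\[
D_k(A+te_1e_1^\top)\le D_k(A)+tD_k(A').
\]
Apply this to each diagonal entry in turn.
\end{proof}

\subsection{The Kac--Rice formula}
Let $S^r_+$ be the positive part of the unit sphere in $\R^{r+1}$. We have
\begin{equation}\label{eq:orthant}
\int_{S^r_+}|w|_1\,dw=\frac{(r+1)2^{1-r}(2\pi)^r}{\omega_r\,r!},\qquad \omega_r^2\,r!=2(2\pi)^{r+1/2}\,\E\chi_{r+1}.
\end{equation}
From now on $w\in S^r_+$ is a random vector with density proportional to $|w|_1$. This density is at most $C$ times the uniform one. Put
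\[
a_m=d^{n/2}\binom nm(2\pi)^{-m/2}\frac{\omega_n}{\omega_{r}},\qquad A_m=a_m\gamma^{m/2}\binom sr .
\]
Then $A_0=V$, and \eqref{eq:orthant} gives
\begin{equation}\label{eq:ratio}
A_m\sqrt{m!}=(2n)^{O(1)}\beta_m,\qquad \frac{A_{m+1}}{A_m}=\frac{\sqrt\gamma\;r\,\E\chi_{r+1}}{(m+1)(s-r+1)} .
\end{equation}
Since $\sqrt r\le\E\chi_{r+1}\le\sqrt{r+1}$, for $s\ge2n$ we obtain
\begin{equation}\label{eq:Am}
\Big(1-\frac mn\Big)^{3m/2}\frac{\lambda^m}{m!}\le\frac{A_m}V\le\frac{\lambda_1^m}{m!},\qquad \lambda_1:=\frac{\sqrt\gamma\,n\sqrt{n+1}}{s-n}\le3\lambda .
\end{equation}

Fix $x$, $K$ and $\kappa$, and define a law $\PP^*$ as follows. The weights are $p=w/|w|_1$, and $f_j(x)=\kappa$ for $j\in K$. The map $J:\R^n\to p^\perp$ is standard Gaussian, reweighted by $\det(JJ^\top)$. All other Taylor coefficients in \eqref{eq:taylor} keep their original independent laws. Under $\PP^*$, the form $-Q|_T$ has the law of $\sigma G_m+\kappa I$.

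\begin{proposition}\label{prop:KR}
Let $d\ge1$ and $r<s$. Let $\mathcal P$ be a property of critical points that is invariant under rotations and relabelling. The expected number of critical points of dimension $m$ with property $\mathcal P$ is
\[
a_m\binom sr(s-r)\sqrt{\frac2\pi}\int_\R e^{-(r+1)\kappa^2/2}\,2^{s-r-1}\,\E^*\Big[\frac{|\det Q|_T|}{|p|^m}\,1_{\mathcal P}\prod_{j\notin K}1\{f_j(x)>\kappa\}\Big]d\kappa .
\]
\end{proposition}
\begin{proof}
For fixed $K$, apply the Kac--Rice formula \cite{AW} to the gradient of $\kappa+\sum_Kp_j(f_j(x)-\kappa)$ in the variables $(x,\kappa,p)$. The Hessian of this function is $Q\oplus0$ bordered by the rows $(\nabla f_j,-1)$. Since $\sum p_j\nabla f_j=0$ and $\sum p_j=1$, its absolute determinant is
\[
|p|^{-2}\det(JJ^\top)\,|\det Q|_T| ,
\]
with $JJ^\top$ acting on $p^\perp$. Before reweighting, $\E\det(JJ^\top)=n!/m!$.

The density of $(\sum p_j\nabla f_j,\,f_K)$ at $(0,\kappa\one)$ is $(2\pi|p|^2)^{-n/2}g(\kappa)^{r+1}$, where $g$ is the standard normal density. In polar coordinates the measure $|p|^{-r-2}\delta(\sum p_j-1)\,dp$ becomes $|w|_1dw$. Multiply by $\binom s{r+1}\vol Y$ and use \eqref{eq:orthant}.
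\end{proof}

\subsection{Upper bounds and the Euler characteristic}
Let $N_r=\sum_{i\le r}\binom{s-1}i$ be the number of cells of $s$ generic hyperplanes in $\RP^r$. We have $N_r\le(r+1)\binom sr$ if $s\ge2r$, and $N_r\le2\binom sr$ if $s\ge3r$.

\begin{proposition}\label{prop:upper}
We have $\E b(M)\le Cs\sum_m(m+1)\sqrt{m!}\,A_m$. Moreover, the expected number of critical points of index $k$ with $\kappa>0$ is at most
\begin{equation}\label{eq:morse}
\sum_ma_m\gamma^{m/2}\mu_{m,k}N_{n-m}.
\end{equation}
\end{proposition}
\begin{proof}
For $\kappa>0$, the conditions $f_j(x)>\kappa$ in Proposition~\ref{prop:KR} have probability at most $2^{-(s-r-1)}$. Also $\frac1{2(r+1)}\le\sigma^2\le1$, so $e^{-(r+1)\kappa^2/2}\le e^{-\kappa^2/4\sigma^2}$. Substituting $\kappa=\sigma t$ and using (R4) proves the first claim.

For the second claim, apply Lemma~\ref{lem:det}:
\[
\E D_k\Big(\sqrt\gamma\,G_m+\frac\kappa{|p|}I\Big)\le\sum_{m'+l=m}\binom ml\Big(\frac\kappa{|p|}\Big)^l\gamma^{m'/2}\mu_{m',k}.
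\]
We have $a_m\binom ml=a_{m'}a'_l$, where $a'_l$ is the coefficient $a_l$ for degree $1$ and ambient dimension $n-m'$. So for fixed $m'$, the sum over $l$ is $a_{m'}\gamma^{m'/2}\mu_{m',k}$ times the expected number of critical points with $\kappa>0$ for hyperplanes in $\RP^{n-m'}$. These all have index $0$, so there is exactly one in each cell.
\end{proof}

The reduction to linear forms is in the spirit of the Gaussian kinematic formula \cite{Taylor}. By (R1) and (R2), $\mu_{m,0}\le C\sqrt{m!}\,e^{-cm^2}$. So \eqref{eq:morse} and \eqref{eq:Am} give
\begin{equation}\label{eq:b0up}
\E b_0(M)\le CV\exp\big(C\log^2(2+\lambda)\big)\qquad(s\ge3n),
\end{equation}
and the same bound with an extra factor $n$ for $s\ge2n$.

\begin{lemma}\label{lem:euler}
If $n\to\infty$ and $s\ge n^{3/2}/\log n$, then $\E\chi(M)\sim Ve^{-\lambda^2/2}$.
\end{lemma}
\begin{proof}
Let $\Gamma_I=\bigcap_{j\in I}\Gamma_j$ and $z=\sqrt d\,t\,(1+(d-1)t^2)^{-1/2}$. B\"urgisser \cite[Theorem 1.1]{Bu} proved that $\E\chi(\Gamma_I)$ is the coefficient of $t^n$ in $z^{|I|}/(1-t^2)$. Inclusion--exclusion and Poincar\'e duality give $\chi(M)=\sum_I\chi(\Gamma_I)$, since odd-dimensional intersections contribute zero. Changing the variable from $t$ to $z$ in Cauchy's formula yields
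\[
\E\chi(M)=d^{n/2}\,[z^n]\,(1+z)^s\psi(z),\qquad \psi(z)=\frac{(1-\gamma z^2)^{n/2}}{1-z^2}.
\]
Integrate over the circle $z=\frac n{s-n}e^{i\vartheta}$. There $\log\psi=-\frac12\lambda^2e^{2i\vartheta}+o(1)$ uniformly. The normalized factor $(1+z)^sz^{-n}$ is the characteristic function of a centered binomial variable of variance $\sim n$. It is bounded by $e^{-cn\vartheta^2}$ and its integral has order $n^{-1/2}$. Since $\lambda\le\log n$, dominated convergence in the variable $\sqrt n\,\vartheta$ allows us to replace $\psi$ by $e^{-\lambda^2/2}$.
\end{proof}

\section{Local Cycles and an Application to the Square-Root Law}\label{sec:lower}

Fix $0\le k<m\le n$ with $r\le s-2$, and a number $\Lambda\ge m+\log(ns)+C_1$, where $C_1$ is a large absolute constant. Regard $G_{m-1}$ as a corner of $G_m$. Let $\mathcal E_{m,k}$ be the event that
\begin{itemize}
\item $\ind G_{m-1}=k$ and $\ind G_m=k+1$;
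\item all singular values of both matrices lie in $[\Lambda^{-4},\Lambda]$, and $|\det G_m|\ge\Lambda^{-C_0}\sqrt{m!}$.
\end{itemize}
By (R1) and (R3), for a suitable absolute $C_0$ the second condition fails with probability at most $C\Lambda^{-3}$. The symmetry $G_m\mapsto-G_m$ shows that $\ind G_m=\ind G_{m-1}+1$ with probability $1/2$. Also $\PP(\ind G_{m-1}=0)\le1/4$ for $m\ge3$. Hence
\begin{equation}\label{eq:Esum}
\sum_{k\ge0}\PP(\mathcal E_{m,k})\ge\frac13\quad(m\ge1),\qquad \sum_{k\ge1}\PP(\mathcal E_{m,k})\ge\frac15\quad(m\ge3).
\end{equation}

\begin{proposition}\label{prop:lower}
With $\eta_0=\min(n^{-3/2},1/s)$,
\[
\E\, b_k(M)\ge\Lambda^{-C}(s-r-1)^2\,n^{-1/2}\eta_0^3\,A_m\sqrt{m!}\;\PP(\mathcal E_{m,k}).
\]
\end{proposition}

The proof is deferred to \S\ref{sub:marked} and \S\ref{sub:cycles}.

\subsection{Average Betti numbers in every dimension}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
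The upper bound is Proposition~\ref{prop:upper} with \eqref{eq:ratio}. Proposition~\ref{prop:lower} and \eqref{eq:Esum} give $\E b(M)\ge(ns)^{-C}\beta_m$ whenever $m\ge1$ and $r\le s-2$. Any other $m$ with $\beta_m\neq0$ is within distance $2$ of such an index. Consecutive nonzero $\beta_m$ differ by a factor $(ns)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Stirling's formula, $\frac1n\log\beta_m$ converges uniformly to the stated continuous function evaluated at $m/2n$.

Fix $\eps>0$ and consider \eqref{eq:morse}. If $k\le m$ and $|m-2k|\ge\eps n$, then $m\ge\eps n$, and (R2) gives $\mu_{m,k}\le C_\eps\nu_me^{-c_\eps n^2}$. Each remaining term is at most $n^C\beta_m$. This proves the upper bound and the case $x>1/2$.

Now let $x<1/2$. Along the corners $G_1,G_2,\dots$ of one infinite GOE matrix, the index increases in steps of $0$ or $1$. By (R2), with probability tending to one it passes from $k$ to $k+1$ at some $m\le n$ with $|m-2xn|\le\eps n$. Take $\Lambda=2n$ and sum the failure probabilities $C\Lambda^{-3}$ over $m$. We find such an $m$ with $\PP(\mathcal E_{m,k})\ge1/(2n)$. Proposition~\ref{prop:lower} then gives $\E b_k(M)\ge n^{-C}\beta_m$.
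\end{proof}

\subsection{Marked critical points}\label{sub:marked}
Let $L$ be a large absolute constant, chosen last. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le\Lambda^Cb$ with $C$ independent of $L$. Define
\[
\eta=\Lambda^{-10L}\eta_0,\qquad \eta_1=\Lambda^{-L}\eta,\qquad R=\Lambda^L\eta,\qquad \vartheta=n^{3/2}R\le\Lambda^{-9L}.
\]
At a critical point we use the chart \eqref{eq:taylor}. Let $J^+:p^\perp\to T^\perp$ be the pseudo-inverse of $J$, and put
\[
h=\sum_{i\in K}p_if_i,\qquad v_i=J^+(e_i-p_i\one)\quad(i\in K).
\]

\begin{definition}
A critical point of dimension $m$ is \emph{marked} if the following hold.
\begin{enumerate}[(M1)]
\item $-\eta_1^2/2\le\kappa/\sigma\le-\eta_1^2/4$.
\item One index $*\notin K$ has $f_*(x)\in[\eta,2\eta]$, and all other $j\notin K$ have $f_j(x)>2\eta$.
\item The form $-Q|_T/\sigma$ and its restriction to $T'=T\cap\nabla f_*(x)^\perp$ satisfy the conditions imposed on $G_m$ and $G_{m-1}$ in $\mathcal E_{m,k}$.
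\item For all $i,i'\in K$, $j\notin K$ and unit vectors $z\in T$:
\begin{enumerate}[(a)]
\item $p_i\gtrsim n^{-2}$ and $\sigma\lesssim n^{-1/2}$;
\item $\|J^+\|\lesssim\sqrt n$ and $|v_i|\lesssim1$;
\item $\|Q\|\lesssim\sigma\sqrt n$ and $|Q(z,v_i)|+|Q(v_i,v_{i'})|\lesssim\sigma$;
\item $|\nabla f_j(x)|\lesssim\sqrt n$ and $|\langle\nabla f_j(x),z\rangle|+|\langle\nabla f_j(x),v_i\rangle|\lesssim1$, and the projection of $\nabla f_*(x)$ to $T$ has length $\gtrsim1$;
\item on $\{|\xi|\le2R\}$ we have, in operator norm, $\|\nabla^2f_j\|+\|\nabla^2f_K\|\lesssim\sqrt n$ and $\|\nabla^3h\|\lesssim\sigma n^{3/2}$, where $f_K=(f_i)_{i\in K}$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
Fix $\kappa/\sigma$ as in \textup{(M1)}. The implicit constants in \textup{(M4)} can be chosen so that, under $\PP^*$ and given \textup{(M2)} and \textup{(M3)}, condition \textup{(M4)} has probability at least $1/2$.
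\end{lemma}

See Appendix~\ref{app} for the proof.

We count marked points by Proposition~\ref{prop:KR}, using $\kappa/\sigma$ as the variable of integration. Since $\sigma\ge cn^{-1/2}$, condition (M1) contributes at least $cn^{-1/2}\eta_1^2$. Together with the factor $2^{s-r-1}$, condition (M2) contributes at least $c(s-r-1)\eta$.

The hyperplane $T'$ is uniformly distributed in $T$ and independent of $Q$. On the set described in (M3), the density of $G_m+(\kappa/\sigma)I$ is at least half that of $G_m$. So (M3), weighted by the determinant, contributes at least $\frac12\gamma^{m/2}\Lambda^{-C_0}\sqrt{m!}\,\PP(\mathcal E_{m,k})$.

By Lemma~\ref{lem:good}, the expected number of marked points is therefore at least the right side of Proposition~\ref{prop:lower}. That proposition now follows from the next lemma.

\subsection{Cycles and cocycles}\label{sub:cycles}

\begin{lemma}\label{lem:cycles}
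If $L$ is large enough, $b_k(M)$ is at least the number of marked points.
\end{lemma}
\begin{proof}
Fix a marked point, and let $z$ be the orthogonal projection of $\xi$ to $T$. By (M3), $Q$ is positive on the $Q$-orthogonal complement of $T'$ in $T$. So $T$ has linear coordinates $(z_0,z_+,z_-)\in\R\times\R^k\times\R^{m-1-k}$ in which
\[
\tfrac12Q(z,z)=\sigma(z_0^2+|z_+|^2-|z_-|^2),\qquad\langle\nabla f_*(x),z\rangle=-az_0,\quad a\gtrsim1 .
\]
By (M3), these coordinates distort lengths by a factor $\tilde O(1)$.

The map $\Theta=f_K-h\one$ takes values in $p^\perp$. It satisfies $\Theta(0)=0$, $D\Theta(0)=J$ and $\|\nabla^2\Theta\|\lesssim\sqrt n$. Since $J^+\Theta=\sum_Kf_iv_i$, for $|\xi|\le2R$ we have
\begin{equation}\label{eq:normal}
\xi=z+\sum_{i\in K}f_i(\xi)v_i+u(\xi),\qquad |u|\lesssim n|\xi|^2,\quad\|Du\|\lesssim n|\xi| ,
\end{equation}
where $u=-J^+(\Theta-J\xi)$.

\emph{The cycle.} The functions $f_i$, $i\in K$, are all equal exactly on $\{\Theta=0\}$. By \eqref{eq:normal} and the contraction principle, the part of this set in $\{|\xi|\le R\}$ lies on a graph $\xi(z)=z+\tilde O(n|z|^2)$ over $\{|z|\le R\}$. Along the graph, (c) and (e) give
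\begin{equation}\label{eq:graph}
\begin{aligned}
h&=\kappa+\tfrac12Q(z,z)+\tilde O(\sigma n^{3/2}|z|^3),\\
\nabla_zh&=Q|_T\,z+\tilde O(\sigma n^{3/2}|z|^2).
\end{aligned}
\end{equation}
As $|Q|_Tz|\gtrsim\sigma|z|$, the origin is the only critical point of $h$ on the graph.

Let $S$ be the $k$-sphere in the graph given by $z_-=0$ and $z_0^2+|z_+|^2=\eta_1^2$. By \eqref{eq:graph} and (M1), $f_i=h>0$ on $S$ for $i\in K$. By (d) and (e), each $f_j$ with $j\notin K$ changes by $\tilde O(\eta_1)$ between $x$ and $S$. Hence $S\subset M$, and
\begin{equation}\label{eq:onS}
f_j\ge\eta/2\quad\text{on }S\qquad(j\notin K).
\end{equation}

\emph{The cocycle.} Let $\xi\in M$ satisfy $|\xi|\le R$ and $y:=\sum_Kf_i(\xi)\le R$. All $f_i(\xi)$ are positive, so \eqref{eq:normal}, (b), (c) and (e) give
\[
h(\xi)=\kappa+\tfrac12Q(z,z)+\tilde O\big(\sigma(Ry+\vartheta R^2)\big).
\]
In particular $h\lesssim\sigma R^2$. By (a),
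\begin{equation}\label{eq:boot}
y\le\frac h{\min p_i}\lesssim n^{3/2}R^2=\vartheta R\le\Lambda^{-8L}\eta .
\end{equation}
Insert this improved bound into the expansions of $h$ and $f_*$. Since $\vartheta R^2\le\Lambda^{-5L}\eta_1^2$, the inequalities $h>0$ and $f_*>0$ imply
\begin{equation}\label{eq:model}
z_0^2+|z_+|^2-|z_-|^2>\eta_1^2/8,\qquad az_0<3\eta .
\end{equation}
Define
\[
Z=\{\xi\in M:\ |\xi|<R,\ y<R,\ z_+=0,\ z_0>0\}.
\]
At a point of the closure of $Z$ in $M$, \eqref{eq:model} gives $|z_-|<z_0\lesssim\eta$. By \eqref{eq:normal} and \eqref{eq:boot}, we then have $|\xi|\lesssim\eta$ and $y<\eta/2$. So all the strict inequalities defining $Z$ hold at that point. Thus $Z$ is closed in $M$. It is a submanifold of codimension $k$ without boundary, and so defines a class in $H^k(M;\mathbb Z/2)$. It meets $S$ transversally in the single point with $z_0=\eta_1$.

\emph{Independence.} Suppose that the sphere $S'$ of a marked point $(x',K')$ meets $Z$. On $Z$ we have $f_i<\eta/2$ for $i\in K$. So \eqref{eq:onS}, applied to $S'$, gives $K\subset K'$, and hence $K=K'$. Moreover $x'$ is at distance $\tilde O(\eta)$ from $x$. It therefore lies on the graph and is a critical point of $h$ there, which forces $x'=x$. The pairing matrix between the spheres and the cocycles is thus the identity.
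\end{proof}

\section{Smoothing the Margin and an Application to Random Cells}\label{sec:smooth}

Write $\ell=\log n$ and let $n$ be large.

\begin{proposition}\label{prop:sharp}
If $n^{3/2}/\ell\le s\le n^{3/2}\ell$, then $\E\, e(M)\le\ell^Cn^{-2}Ve^{\lambda^2/2}$.
\end{proposition}

The proof is deferred to \S\ref{sub:smoothing}--\S\ref{sub:saddles}.

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The upper bound is Proposition~\ref{prop:sharp}. For the lower bound take $m=\max(3,\lfloor\lambda^2\rfloor)$ and $\Lambda=2\ell^2$. By \eqref{eq:Am}, $A_m\sqrt{m!}\ge\ell^{-C}Ve^{\lambda^2/2}$. Also $(s-r-1)^2n^{-1/2}\eta_0^3\ge\ell^{-C}n^{-2}$. Apply Proposition~\ref{prop:lower} and \eqref{eq:Esum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We use $|b_0-\chi|\le b_+$ and Lemma~\ref{lem:euler}.

(a) It suffices to show that $\E e(M)=o(Ve^{-\lambda^2/2})$. For $s\le n^{3/2}\ell$ this follows from Proposition~\ref{prop:sharp}, since $\lambda^2\le2\ell/(1+\eps)^2$. For larger $s$ we have $\lambda\to0$. Then \eqref{eq:morse} and \eqref{eq:Am} give $\E e(M)\le4\sum_{m\ge1}A_m\nu_m\le C\lambda V$.

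(b) Suppose first that $s\ge n^{3/2}/\ell$. By Theorem~\ref{thm:window},
\[
\frac{\E b_+(M)}{\E\chi(M)}\ge\ell^{-C}n^{-2}e^{\lambda^2}\to\infty ,
\]
so $\E b_0(M)\le(1+o(1))\E b_+(M)$. If $s\le(2^{-1/2}-\eps)s_*$, then $\E b_+(M)\ge n^{\eps'}V$ for some $\eps'>0$, whereas \eqref{eq:b0up} gives $\E b_0(M)\le n^{o(1)}V$.

Suppose now that $2n\le s<n^{3/2}/\ell$, so that $\ell^2/2\le\lambda^2\le n/4$. For $m=\lfloor\lambda^2/16\rfloor$, \eqref{eq:Am} gives $A_m\sqrt{m!}\ge2^{m/2}V$. Proposition~\ref{prop:lower} yields $\E b_+(M)\ge n^{-C}e^{c\lambda^2}V$. Comparison with \eqref{eq:b0up} shows that the ratio tends to infinity.
\end{proof}

\subsection{The smoothed margin}\label{sub:smoothing}
Here is the plan of the proof of Proposition~\ref{prop:sharp}.
\begin{enumerate}
\item We define smooth functions $F_\rho$, $0<\rho\le\rho_1$, that tend to the margin as $\rho\to0$.
\item We bound their Kac--Rice integrals by integrals against a product measure (Lemma~\ref{lem:major}).
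\item The topology of $\{F_\rho\ge0\}$ changes only when a critical value crosses zero. Critical values move slowly, so crossings are rare (Lemma~\ref{lem:cross}).
\item At $\rho=\rho_1$, essentially all critical points are local maxima (Lemma~\ref{lem:saddle}).
\end{enumerate}

Let $\theta=\ell^6/n^2$ and $\rho_1=\ell^{10}/s$. For $0<\rho\le\rho_1$, define a decreasing function $q$ on $(0,\infty)$ by the symmetric relation
\[
e^{-q(y)/\theta}+e^{-y/\rho}=1,
\]
and put $\varphi(y)=\int_y^\infty q$. Then $\varphi(0)=\pi^2\theta\rho/6$, and
\begin{equation}\label{eq:stiff}
\varphi''(y)=\frac{\theta/\rho}{e^{y/\rho}-1}=\frac\theta\rho\big(e^{q(y)/\theta}-1\big),\qquad 0\le\varphi(y)+yq(y)\le\varphi(0).
\end{equation}
With $\kappa_0=(n+1)\varphi(0)$, define
\[
F_\rho=\kappa_0+\max_{\kappa<\min f_j}\Big(\kappa-\sum_{j=1}^s\varphi(f_j-\kappa)\Big).
\]
From now on $\kappa$ denotes the maximizer, and
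\[
y_j=f_j-\kappa,\qquad p_j=q(y_j),\qquad\alpha_j=\varphi''(y_j),\qquad\sigma=\sqrt\gamma\,|p| .
\]
The maximizer is determined by $\sum_jp_j=1$. So $F_\rho$ is smooth in $(x,\rho)$, and $|F_\rho-\min f_j|\le s\varphi(0)$. We have $\nabla F_\rho=\sum p_j\nabla f_j$ and
\[
H:=-\Hess F_\rho=B+tI+\sigma G,\qquad t=\sum_jp_jf_j .
\]
Here $G$ is a GOE matrix independent of the values and gradients, and
\[
B(z,z)=\min_{a\in\R}\sum_j\alpha_j\big(\langle\nabla f_j,z\rangle-a\big)^2 .
\]
On $\{F_\rho\ge0\}$ we have $t\ge\kappa\ge-\kappa_0$. Note that $s\kappa_0\to0$. Since $|p|\ge s^{-1/2}$, we always have
\[
|t|/\sigma\le\tau:=\sqrt{2s}\,(|\kappa|+s\varphi(0)).
\]

A \emph{crossing} is a pair $(x,\rho)$ with $F_\rho(x)=0$ and $\nabla F_\rho(x)=0$. A \emph{saddle} is a critical point of $F_{\rho_1}$ with $F_{\rho_1}\ge0$ at which $H$ is not positive definite.

For fixed $(x,\rho)$, the map from the coefficients of the $P_j$ to $(F_\rho(x),\nabla F_\rho(x))$ is a submersion. By Sard's theorem, almost surely $F_{\rho_1}$ is Morse and every crossing has $\det H\cdot\partial_\rho F_\rho\ne0$. The coarea formula gives the Kac--Rice formulas for both counts.

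The $\Gamma_j$ are almost surely transversal. So for small $a>0$ the inclusions $X_a\subset X_0\subset X_{-a}$ are homotopy equivalences. For small $\rho$, the set $U_\rho=\{F_\rho\ge0\}$ lies between $X_a$ and $X_{-a}$. Thus $M$ is a homotopy retract of $U_\rho$, and $e(M)\le e(U_\rho)$.

As $\rho$ varies, $U_\rho$ changes by an isotopy except at crossings. At a crossing one handle is added or removed, which changes $e$ by at most $3$. Morse theory on $U_{\rho_1}$ now gives
\begin{equation}\label{eq:cerf}
e(M)\le3\,\#\{\text{crossings}\}+2\,\#\{\text{saddles}\}.
\end{equation}
Proposition~\ref{prop:sharp} follows from \eqref{eq:cerf} and Lemmas~\ref{lem:cross} and~\ref{lem:saddle} below.

\subsection{A majorant for the Kac--Rice integrals}
Condition on the values $f=(f_j(x))$ and on $\nabla F_\rho(x)=0$. Let $B_r$ be the leading $r\times r$ block of $B$, and put
\[
\nu_m(\tau)=\sum_l\binom ml\tau^l\nu_{m-l},\qquad \mathcal D(f)=\sum_m\binom nm\sigma^m\nu_m(\tau)\,\E\det B_{r}.
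\]
For a symmetric weight $\Xi(f)\ge0$, let
\[
\mathcal K[\Xi]=\vol(Y)\,\E\big[\Xi\,(2\pi|p|^2)^{-n/2}\,\mathcal D\big].
\]

\begin{lemma}\label{lem:major}
Conditionally, $\E|\det H|\le\mathcal D$ and $\|\det H\|_{L^2}\le(n+1)\mathcal D$. Moreover,
\begin{equation}\label{eq:major}
\mathcal K[\Xi]\le2s\sum_mA_m\int_\R\nu_m(\tau)\int\E_w\big[\Xi\,1\{u<1\}\big]\prod_{j\notin K}2g(\kappa+y_j)\,dy_j\;d\kappa .
\end{equation}
Here $K=\{1,\dots,r+1\}$, the $y_j$ with $j\notin K$ range over $(0,\infty)$, and $u=\sum_{j\notin K}q(y_j)$. The remaining $y_j$ are determined by $p_K=(1-u)w/|w|_1$.
\end{lemma}
\begin{proof}
By the Schur complement and Cauchy--Binet formulas,
\[
\det B_r=\frac1{\sum_j\alpha_j}\sum_{|K|=r+1}\Delta_K^2\prod_{j\in K}\alpha_j ,
\]
where $\Delta_K$ is the determinant with rows $(\partial_1f_j,\dots,\partial_rf_j,1)$, $j\in K$. Its first $r$ columns are independent Gaussian vectors with covariance $\Sigma=I-p_Kp_K^\top/|p|^2$. Hence
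\[
\E\Delta_K^2=r!\;\one^\top\!\operatorname{adj}(\Sigma)\one=r!\,\frac{(r+1)v^2+(1-u)^2}{|p|^2},\qquad v=|p_{K^c}| .
\]
Also $\Delta_K$ is distributed as a constant times the determinant of a standard Gaussian $r\times r$ matrix. So $\|\Delta_K^2\|_{L^2}\le(r+1)\E\Delta_K^2$.

Expand $\det H$ in an eigenbasis of $B$. Given $B$, its $L^2$ norm is at most $\sum_m\sigma^m\nu_m(\tau)$ times the sum of the principal $r\times r$ minors of $B$. Each minor has the law of $\det B_r$. Minkowski's inequality gives the first two claims.

For \eqref{eq:major}, change variables by
\[
df=\Big(\sum_j\alpha_j\Big)\,\delta\Big(\sum_jp_j-1\Big)\,d\kappa\,dy,\qquad \alpha_j\,dy_j=dp_j\quad(j\in K).
\]
Bound $g(f_j)$ by $(2\pi)^{-1/2}$ for $j\in K$. Write $p_K=|p_K|\,w$ and $a=v^2/|p_K|^2$. After integration over $|p_K|$, the factor $|p|^{-r-2}\big((r+1)v^2+(1-u)^2\big)$ becomes
\[
\frac{(r+1)a+|w|_1^2}{|w|_1(1+a)^{(r+2)/2}}\le2|w|_1 ,
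\]
by $|w|_1\ge1$ and Bernoulli's inequality. There are $\binom s{r+1}$ sets $K$, and \eqref{eq:orthant} gives the constant.
\end{proof}

In the present range $\lambda_1^2=\lambda^2+o(1)$ and $\lambda_1\le2\ell$. By \eqref{eq:Am} and (R1), for $1\le a\le2$,
\begin{equation}\label{eq:sum}
\sum_ma^mA_m\nu_m(\tau)\le Ve^{a\lambda_1\tau}\sum_m\frac{(a\lambda_1)^m\nu_m}{m!}\le\ell^CV\exp\Big(a\lambda_1\tau+\frac{a^2\lambda_1^2}2\Big).
\end{equation}

\subsection{Average number of crossings}

\begin{lemma}\label{lem:cross}
The expected number of crossings is at most $\ell^Cn^{-2}Ve^{\lambda^2/2}$.
\end{lemma}
\begin{proof}
The expectation is at most $\int_0^{\rho_1}\mathcal K\big[\delta(F_\rho)\,|\partial_\rho F_\rho|\big]d\rho$. In \eqref{eq:major} the delta function sets $\kappa=\sum_j\varphi(y_j)-\kappa_0$, which lies in $[-\kappa_0,s\varphi(0)]$. So we may replace $\tau$ by a constant $\tau_0$ with $\lambda_1\tau_0=o(1)$.

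We may also replace $2g(\kappa+y)$ by $2g(y)e^{\kappa_0y}$. The product of these measures has mass $(1+O(\kappa_0))^s=O(1)$. After normalization, the $y_j$ with $j\notin K$ are independent with bounded densities.

Since $\varphi(y)$ is $\rho$ times a function of $y/\rho$, and $|K|=n+1-m$,
\[
\rho\,\partial_\rho F_\rho=m\varphi(0)+\sum_{j\in K}\big(\varphi(0)-\varphi(y_j)-p_jy_j\big)-\sum_{j\notin K}\big(\varphi(y_j)+p_jy_j\big).
\]
The last sum has expectation at most $Cs\theta\rho^2$. A term of the first sum equals
\[
\int_{p_j}^\infty q^{-1}\le C\theta\rho\,e^{-p_j/\theta}.
\]
If $u\le1/2$, then $p_j\ge w_j/(2\sqrt{r+1})$. Since $\PP(w_j\le a)\le Ca\sqrt{r+1}$, we get $\E_we^{-p_j/\theta}\le Cn\theta$. Finally $\PP(u>1/2)\le2\E u\le Cs\theta\rho\le1/n$. Altogether,
\[
\E\big[|\partial_\rho F_\rho|\,1\{u<1\}\big]\le C\theta\,(m+n^2\theta+1+s\rho)\le C\theta\,(m+\ell^{10}).
\]
Use $m\le\ell^3(1+\ell^{-3})^m$ and \eqref{eq:sum} with $a=1+\ell^{-3}$. The expected number of crossings is at most $s\rho_1\theta\,\ell^CVe^{\lambda^2/2}$, and $s\rho_1\theta=\ell^{16}n^{-2}$.
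\end{proof}

\subsection{Average number of saddles}\label{sub:saddles}

\begin{lemma}\label{lem:saddle}
The expected number of saddles is at most $Ve^{-\ell^8}$.
\end{lemma}
\begin{proof}
Let $\rho=\rho_1$ and $m_0=\lceil\ell^9\rceil$, and let $c_0>0$ be a small constant. Call $f$ \emph{regular} if $|p|\le3n^{-1/2}$ and there are disjoint sets $K_0,K_1\subset[s]$ with
\begin{gather*}
|K_0|=n+1-m_0,\qquad p_j\ge\ell^2\theta\ \text{ on }K_0,\\
|K_1|=\lceil c_0\ell^{10}\rceil,\qquad y_j\le\rho\ \text{ on }K_1 .
\end{gather*}
In \eqref{eq:major}, the $y$-measure has mass $(2\int_\kappa^\infty g)^{s-r-1}$, and $2\int_\kappa^\infty g\le e^{-\kappa\sqrt{2/\pi}}$. Since $\lambda_1\sqrt s=o(s)$, \eqref{eq:sum} gives
\begin{equation}\label{eq:totalmass}
\mathcal K[1\{\kappa\ge-\kappa_0\}]\le Ve^{C\ell^2}.
\end{equation}
In the same way, the part with $\kappa>1$ is at most $Ve^{-cs}$. Taking $a=2$ in \eqref{eq:sum} shows that the terms with $m>m_0/2$ contribute at most $Ve^{-c\ell^9}$.

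\emph{Irregular values are rare.} Let $m\le m_0/2$ and $-\kappa_0\le\kappa\le1$, and normalize the $y$-measure in \eqref{eq:major}. The density of each $y_j$, $j\notin K$, is bounded above, and is bounded below on $[0,\rho]$. By the Chernoff bound, a set $K_1\subset K^c$ exists except with probability $e^{-c\ell^{10}}$. Also $\E e^{q(y_j)/2\theta}\le1+C\rho$, so
\[
\PP(u>1/n)\le\exp\big(C\ell^{10}-n/(2\ell^6)\big).
\]
Up to a bounded density, $w_j/|w|_1=|Z_j|/|Z|_1$ for a standard Gaussian vector $Z\in\R^{r+1}$. Except with probability $e^{-cn}$, we have $n/2\le|Z|_1\le n$ and $|Z|\le1.1\sqrt n$. If also $u\le1/n$, then $|p|\le3n^{-1/2}$, and $p_j<\ell^2\theta$ implies $|Z_j|\le2\ell^8/n$. The number of such $j$ is binomial with mean $O(\ell^8)$. It exceeds $m_0/2$ with probability at most $e^{-c\ell^9}$, and otherwise a set $K_0\subset K$ exists. So irregular values contribute at most $Ve^{-c\ell^9}$.

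\emph{At regular values the Hessian is definite.} Condition on a regular $f$ with $F_\rho\ge0$, and on $\nabla F_\rho=0$. For $i=0,1$, choose $|K_i|-2$ orthonormal vectors $o\in\R^{K_i}$ orthogonal to $\one$ and to $p_{K_i}$. Let $H_i$ be the matrix with rows $\sum_jo_j\nabla f_j$. Then $H_0$ and $H_1$ are independent standard Gaussian matrices. By \eqref{eq:stiff} and Bessel's inequality,
\[
B(z,z)\ge\frac\theta\rho(e^{\ell^2}-1)\,|H_0z|^2+\frac\theta{2\rho}\,|H_1z|^2 .
\]
The space $W=\ker H_0$ has dimension $m_0+1$. Except with probability $e^{-c\ell^9}$, the following hold.
\begin{itemize}
\item Each row of $H_0$ is at distance at least $1$ from the span of the others, this distance being a $\chi_{m_0+2}$ variable. Hence $|H_0z|\ge n^{-1/2}|z|$ on $W^\perp$.
\item $|H_1z|^2\ge|K_1|\,|z|^2/4$ on $W$, because $|K_1|\gg m_0$.
\item $\|G|_W\|\le5\sqrt{m_0}$, and $\|G\|,\|H_1\|\le5\sqrt n$.
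\end{itemize}
Write $z=z'+z''\in W\oplus W^\perp$. The cross term of $\sigma G$ is at most $30|z'||z''|$, which is at most $|z'|^2/n+225n|z''|^2$. Therefore
\[
H(z,z)\ge\Big(c\,\theta s-5\sigma\sqrt{m_0}-\kappa_0-\frac1n\Big)|z'|^2+\big(e^{\ell^2}n^{-C}-Cn\big)|z''|^2 .
\]
Now $\theta s\ge\ell^5n^{-1/2}$, while $\sigma\sqrt{m_0}\le C\ell^{9/2}n^{-1/2}$. So $H$ is positive definite.

By the Cauchy--Schwarz inequality and Lemma~\ref{lem:major}, at a regular $f$ we obtain
\[
\E\big[|\det H|\,1\{H\not\succ0\}\big]\le(n+1)e^{-c\ell^9}\mathcal D .
\]
Together with \eqref{eq:totalmass}, this proves the lemma.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:good}}\label{app}

Condition on $Q|_T/\sigma$, on $T'$, on $J$ having kernel $T$, and on the event (M2). We show that each estimate fails with probability at most $1/100$. Since $\Lambda\ge\log(ns)+C_1$, Gaussian tail bounds at level $\Lambda$ survive union bounds over $(ns)^{C}$ events. Note also that $(r+1)(m+1)\ge n$, so $r+1\gtrsim n$.

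(a) Up to a bounded density, $p_i=|Z_i|/|Z|_1$ with $Z$ standard Gaussian in $\R^{r+1}$. Except with probability $C/\Lambda$,
\[
\min|Z_i|\ge\frac1{\Lambda(r+1)},\qquad\frac{r+1}\Lambda\le|Z|_1\le\Lambda(r+1),\qquad|Z|\le\Lambda\sqrt{r+1}.
\]
This gives (a), and also $|e_i-p_i\one|\lesssim1$.

(b) There is nothing to prove if $r=0$. Otherwise, under $\PP^*$ the matrix $JJ^\top$ is an $r\times r$ Wishart matrix with $n+2$ degrees of freedom. So $\E\|J^+\|_F^2=r/(m+1)$ and $\E\|J\|_F^2=r(n+2)$. By Markov's inequality, $\|J^+\|_F\lesssim\sqrt r$ and $\|J\|_F\lesssim n$. The eigenvectors of $JJ^\top$ are Haar distributed in $p^\perp$ and independent of its eigenvalues. Hence every coordinate of every vector $e_i-p_i\one$ in this eigenbasis is $\tilde O(r^{-1/2})$. It follows that $|v_i|\lesssim\|J^+\|_F/\sqrt r\lesssim1$.

(c) The vectors $v_i$ lie in $T^\perp$. Apart from the shift by $\kappa I$, the blocks of $Q/\sigma$ outside $T\times T$ are blocks of a GOE matrix, independent of $J$ and of $Q|_T$. Gaussian tail bounds, (R3) and $\dim T\le\Lambda$ give (c).

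(d) The gradients $\nabla f_j(x)$, $j\notin K$, are standard Gaussian and independent of $J$. The conditioning fixes only the line spanned by the projection of $\nabla f_*(x)$ to $T$. The length of that projection is still a $\chi_m$ variable. This gives (d).

(e) We have $|f_j(x)|\lesssim1$ and $\|\Hess f_j(x)\|\lesssim\sqrt n$ for $j\notin K$. The component of $\nabla^2f_K(0)$ along $p$ is $Q/|p|$. Apart from a term $O(|\kappa|\sqrt n)$, its component in $p^\perp$ is an independent Gaussian tensor of format at most $n\times n\times n$. This tensor has norm $O(\sqrt n)$ by the usual net argument.

The higher forms in \eqref{eq:taylor} satisfy $\E\|T_{j,i}\|_F^2\le n^i/i!$. Hence
\[
\sum_{i\ge3}i^3\,\|T_{j,i}\|_F\,n^{-3(i-3)/2}\lesssim n^{3/2}
\]
for all $j$ simultaneously. The same holds for the forms $|p|^{-1}\sum_{j\in K}p_jT_{j,i}$, which have the same law. The prefactor in \eqref{eq:taylor} has bounded derivatives up to order three, uniformly in $d$. So on $\{|\xi|\le n^{-3/2}\}$,
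\[
\|\nabla^3f_j\|\lesssim n^{3/2},\qquad\|\nabla^3f_K\|\lesssim n^2,\qquad\|\nabla^3h\|\lesssim\sigma n^{3/2}.
\]
Since $2R\le n^{-3/2}$, the bounds on the second derivatives extend from the origin to $\{|\xi|\le2R\}$. \qed

\end{document}
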